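\documentclass[12pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tor}{{\mathrm{tor}}}
\newcommand{\dv}{{\mathrm{div}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\title[Brauer groups and the Artin--Tate formula]{Brauer groups over finite fields and the correction term in the unconditional Artin--Tate formula}
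\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geisser proved a form of the Artin--Tate formula which holds for every surface over a finite field, but which contains a correction term. We refine it to an exact sequence, valid in all dimensions and codimensions, and express the correction term by Brauer groups. We then determine which groups occur as correction terms. It follows that every surface has a cover, over a finite extension, for which the term is trivial, and that its triviality for all surfaces is equivalent to Tate's conjecture for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$ have characteristic $p$, let $G$ be its Galois group, and let $\Gamma\subset G$ be the subgroup generated by the Frobenius. By a variety we mean a smooth, projective, geometrically connected scheme over a finite field. For a variety $X$ over $k$ with base extension $\bar X$ to $\bar k$, there are natural maps
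$$\alpha_X:\Br(X)\to\Br(\bar X)^\Gamma,\qquad \beta_X:\NS(\bar X)^\Gamma\to\NS(\bar X)_\Gamma .$$
Both have finite kernel and cokernel. For $\alpha_X$ this is due to Yuan \cite{yuan}, following Colliot-Th\'el\`ene and Skorobogatov \cite{cts}. Put $z(f)=|\ker f|/|\coker f|$ and $\omega_X=z(\beta_X)^{-1}$. If $X$ is a surface, Geisser \cite[Thm.~1.1]{geisser} proved, without assuming Tate's conjecture, that
\begin{equation}\label{old}
z(\alpha_X)=\frac{\omega_X\cdot|\NS(X)_\tor|\cdot|\coker\bar d|}{|\det\NS(X)|}.
\end{equation}
Here $\bar d:H^2_W(X,\G_m)/\tor\to\Hom(H^1_W(X,\G_m),\Z)$ comes from the product in Weil-\'etale cohomology. He showed that the correction term $|\coker\bar d|$ divides $\det\NS(X)$, and that it is $1$ if $\Br(X)$ is finite. For K3 surfaces, where finiteness is known, related formulas were recently obtained by Auel and Shaikh \cite{as}.

We extend \eqref{old} to varieties of any dimension, obtain it from a statement about groups rather than orders, and determine what is needed to remove the correction term.

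Let $X$ have dimension $d$. We use the \'etale motivic cohomology groups $\CH^n_L(X)=H^{2n}(X,\Z(n))$ and $\Br^n(X)=H^{2n+1}(X,\Z(n))$, which are $\Pic(X)$ and $\Br(X)$ for $n=1$. Let $N^n(X)$ be the quotient of $\CH^n_L(X)$ by numerical equivalence. Let $\Delta_X$ be the absolute value of the determinant of the intersection pairing of $\NS(X)/\tor$ with $N^{d-1}(X)$, and consider the finite group
$$E_X=\coker\bigl(\NS(\bar X)\to\Hom(N^{d-1}(X),\Z)\bigr).$$
We write $T$ for the Tate module and $*$ for the Pontryagin dual. In Section 2 we prove:

\begin{theorem}[\ref{mainth}, \ref{divisors}]
For every variety $X$ there is an exact sequence
\begin{multline*}
0\to H^1(G,\NS(\bar X))\to\Br(X)\xrightarrow{\alpha_X}\Br(\bar X)^\Gamma\to E_X\\
\to(T\Br^{d-1}(X))^*\xrightarrow{\gamma_X}H^1(G,\Br(\bar X)).
\end{multline*}
The finite group $C_X=\ker\gamma_X$ is isomorphic to a subgroup of the maximal divisible subgroup $\Br(X)_\dv$, and
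$$z(\alpha_X)=\frac{\omega_X\cdot|\NS(X)_\tor|\cdot|C_X|}{\Delta_X}.$$
In particular, $\coker\alpha_X\cong E_X$ if $\Br(X)$ is finite.
\end{theorem}

This is the case $n=1$ of an exact sequence for all the groups $\Br^n(X)$, which is also unconditional and includes the $p$-part. Earlier results on Galois descent for these groups are due to Diaz \cite{diaz}.

In Section 3 we show that $C_X\cong\coker\bar d$ for a surface, and that \eqref{old} can be written with only Brauer groups on the left and only N\'eron--Severi groups on the right:
$$\frac{z(\alpha_X)}{z(\gamma_X)}=\frac{\omega_X\cdot|\NS(X)_\tor|^2}{|\det\NS(X)|}.$$

Next we show that the bound on $C_X$ by $\Br(X)_\dv$ cannot be improved. A \emph{cover} of a surface $X$ is a surface $Y$ over a finite extension $k'$ of $k$ with a surjective morphism $Y\to X_{k'}$. We call it \emph{admissible} if $\Br(Y)_\dv$ and $\Br(X_{k'})_\dv$ are isomorphic, that is, if $Y$ has no new transcendental Tate classes.

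\begin{theorem}[\ref{realize}]\label{intro2}
Let $X$ be a surface. A finite abelian group is isomorphic to $C_Y$ for an admissible cover $Y$ of $X$ if and only if it embeds into $\Br(X_{k'})_\dv$ for some finite extension $k'$. In particular, every surface has an admissible cover $Y$ with
\begin{equation}\label{clean}
z(\alpha_Y)=\frac{\omega_Y\cdot|\NS(Y)_\tor|}{|\det\NS(Y)|}.
\end{equation}
\end{theorem}

One would like to have \eqref{clean} for all surfaces. This looks weaker than Tate's conjecture, since it holds, for example, whenever $\NS(Y)/\tor$ is unimodular. We do not prove it. We show instead that it is as strong as the conjecture, and that so is any uniform bound on the correction term at a single prime.

\begin{corollary}[\ref{equiv}]
For a finite field $k$ the following are equivalent:

a) Tate's conjecture holds for all surfaces over $k$.

b) Formula \eqref{clean} holds for all surfaces over $k$.

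c) For some prime $l$, possibly $l=p$, the power of $l$ dividing $|C_Y|$ is bounded as $Y$ runs through the surfaces over $k$.

If they fail, then every finite abelian group is isomorphic to $C_Y$ for a surface $Y$ with infinite Brauer group over a finite extension of $k$.
\end{corollary}

For a different reformulation of the conjecture see Kahn \cite{kahn}.

The proof of Theorem \ref{intro2} uses two constructions, given in Section 5. The correction term is enlarged by passing to Severi--Brauer schemes, a device familiar from work on the integral Hodge conjecture, see \cite{hotchkiss}. It is killed by extracting roots of line bundles as in \cite{bg}. To keep control of the Brauer group, we extract the roots by a relative version of the construction of Godeaux and Serre \cite{serre}. Both constructions raise the dimension, and the Lefschetz theorems of Section 4 allow us to return to surfaces.

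\medskip
\noindent{\bf Notation:} For an abelian group $A$ we put $A^\vee=\Hom(A,\Z)$, $A^\wedge=\lim A/m$ and $TA=\lim A[m]$. The letter $l$ denotes any prime, including $p$ unless stated otherwise. Cohomology is \'etale cohomology, except that $\mu_m$ is taken in the flat topology. We write $\rho(X)$ for the rank of $\NS(X)$ and $\delta_l(X)$ for the rank of $T_l\Br(X)$, so that $\Br(X)_\dv\cong\bigoplus_l(\Q_l/\Z_l)^{\delta_l(X)}$. The $i$-th $L$-polynomial of $X$ is $P_i(X,t)$, and $\rho_\an(X)$ is the multiplicity of $q$ as a reciprocal root of $P_2(X,t)$.

\section{The main theorem}

Let $X$ be a variety of dimension $d$ over $k$, and let $n,u\geq0$ with $n+u=d$. Bloch's complex $\Z(n)$ has reduction $\mu_m^{\otimes n}$ modulo $m$ prime to $p$, and $W_r\Omega^n_{\log}[-n]$ modulo $p^r$ \cite{gl}. Cohomology with coefficients in $\Z_l(n)$ or $\hat\Z(n)$ is the inverse limit of cohomology with finite coefficients. We use the following known facts; for (a) and (b) see also \cite[\S3]{duality}.

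\smallskip
(a) Over $k$ and over $\bar k$, the groups $H^i(X,\Z(n))$ are torsion for $i>2n$, and $\CH^n(X)_\Q\cong\CH^n_L(X)_\Q$. The coefficient sequences give $H^{2n+1}(X,\Q/\Z(n))\cong H^{2n+2}(X,\Z(n))$ and
\begin{equation}\label{kummer}
0\to\CH^u_L(X)^\wedge\to H^{2u}(X,\hat\Z(u))\to T\Br^u(X)\to0 .
\end{equation}

(b) For every $m$, the groups $H^i(X,\Z/m(n))$ and $H^{2d+1-i}(X,\Z/m(u))$ are finite and dual under the cup product \cite[Thm.~1.14]{values}. Thus we have a Pontryagin duality
$$\langle\ ,\ \rangle:H^{2n+2}(X,\Z(n))\times H^{2u}(X,\hat\Z(u))\to\Q/\Z .$$

(c) The space $V^i=H^i(\bar X,\Q_l(n))$ is finite dimensional, and there are exact sequences
$$0\to V^{i-1}_\Gamma\to H^i(X,\Q_l(n))\to(V^i)^\Gamma\to0 .$$
The multiplicity of $1$ as an eigenvalue of the Frobenius on $V^i$ equals that of $q^n$ as a reciprocal root of $P_i(X,t)$. By the Weil conjectures it is zero for $i\neq2n$. For $l=p$, the space $V^i$ is the part of rational crystalline cohomology on which the absolute Frobenius acts by $p^n$, and these statements are in \cite[\S\S1, 3, 5]{values} and \cite{km}.

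\smallskip
We write $x\cdot y\in H^{2d}(\bar X,\hat\Z(d))=\hat\Z$ for the product of classes of degree $2n$ and $2u$. If $x\in\CH^n_L(\bar X)$ and $y\in\CH^u_L(X)$, then a non-zero multiple of $x\cdot y$ is an intersection number, so $x\cdot y\in\Z$. If $y$ is orthogonal to all cycles on $X$, then it is orthogonal to all cycles on $\bar X$, as one sees by summing over conjugates. The quotient $N^u(X)$ of $\CH^u_L(X)$ by such classes is a lattice, because orthogonality can be tested on finitely many cycles. The pairing of $N^n(X)$ with $N^u(X)$ is non-degenerate.

Put $M=\CH^n_L(\bar X)$. The product defines a map with finite cokernel
$$\phi:M_\Gamma\to N^u(X)^\vee,\qquad E^n_X:=\coker\phi .$$
Since $M$ is a discrete $G$-module, we have
\begin{equation}\label{rational}
\CH^n(X)_\Q\cong (M_\Q)^\Gamma\cong (M_\Gamma)_\Q .
\end{equation}
As $G$ has cohomological dimension one, any discrete $G$-module $A$ satisfies $H^i(G,A)=0$ for $i>2$ and
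$$H^2(G,A)\cong H^1(G,A\otimes\Q/\Z)\cong A_\Gamma\otimes\Q/\Z .$$
For $x\in A^G$, the element $x\otimes a$ corresponds to $x\cup b(\chi_a)$. Here $\chi_a$ is the character of $G$ with value $a$ on the Frobenius, and $b$ is the Bockstein map.

\begin{lemma}\label{hs}
Let $J$ be the kernel of $H^{2n+2}(X,\Z(n))\to H^{2n+2}(\bar X,\Z(n))$.

1) There is an exact sequence
\begin{multline*}
0\to H^1(G,M)\to\Br^n(X)\to\Br^n(\bar X)^\Gamma\\
\to M_\Gamma\otimes\Q/\Z\xrightarrow{e}J\to H^1(G,\Br^n(\bar X))\to0 .
\end{multline*}

2) Every divisible subgroup of $H^{2n+2}(X,\Z(n))$ lies in $J$.

3) With a suitable choice of the sign of $e$, we have $\langle e(x\otimes a),y\rangle=(x\cdot y)\,a$ for all $x\in M$, $a\in\Q/\Z$ and $y\in H^{2u}(X,\hat\Z(u))$.
\end{lemma}

\begin{proof}
1) For a finite extension $k'$, the group $H^{2n-1}(X_{k'},\Q_l/\Z_l(n))$ is finite by (c). Hence its divisible subgroup $H^{2n-1}(X_{k'},\Z(n))\otimes\Q_l/\Z_l$ is zero. In the colimit we get $H^{2n-1}(\bar X,\Z(n))\otimes\Q/\Z=0$. The Hochschild--Serre spectral sequence for $\Z(n)$ therefore has $E_2^{2,2n-1}=0$. It has only three columns, and the sequence follows.

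2) The maximal divisible subgroup of $H^{2n+1}(X,\Q_l/\Z_l(n))$ is the image of $H^{2n+1}(X,\Q_l(n))$, and $H^{2n+1}(\bar X,\Q_l(n))^\Gamma=0$ by (c).

3) For fixed $y$, both sides define homomorphisms on $M_\Gamma\otimes\Q/\Z$. By \eqref{rational} we may assume that $x$ comes from a cycle on $X$. The spectral sequence is a module over $H^*(G,\Z)$, so $e(x\otimes a)=x\cup b(\chi_a)$. Up to a universal sign, this corresponds to $x\cup\chi_a\in H^{2n+1}(X,\Q/\Z(n))$. The trace map is the isomorphism
$$H^{2d+1}(X,\Q/\Z(d))\cong H^1(G,H^{2d}(\bar X,\Q/\Z(d)))\cong\Q/\Z,$$
and it sends $x\cup y\cup\chi_a$ to $(x\cdot y)a$.
\end{proof}

\begin{theorem}\label{mainth}
For every variety $X$ of dimension $d$ and $0\leq n\leq d$ there are exact sequences
\begin{multline*}
0\to H^1(G,\CH^n_L(\bar X))\to\Br^n(X)\xrightarrow{\alpha^n_X}\Br^n(\bar X)^\Gamma\to\tilde E^n_X\\
\to(T\Br^{d-n}(X))^*\xrightarrow{\gamma^n_X}H^1(G,\Br^n(\bar X))
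\end{multline*}
and
$$0\to(\ker\phi)\otimes\Q/\Z\to\tilde E^n_X\to E^n_X\to0 .$$
If the numerically trivial cycles of codimension $n$ on $X$ vanish in $H^{2n}(\bar X,\Q_l(n))$ for all $l$, then $\tilde E^n_X=E^n_X$. This is always the case for $n=1$.
\end{theorem}

\begin{proof}
Let $K\subset H^{2n+2}(X,\Z(n))$ be the annihilator of $\CH^u_L(X)$. By \eqref{kummer} and (b) we have $K=(T\Br^u(X))^*$. A Tate module is torsion free, so $K$ is divisible, and $K\subset J$. Let $\gamma^n_X$ be the restriction of $J\to H^1(G,\Br^n(\bar X))$ to $K$, and put $\tilde E^n_X=e^{-1}(K)$. Then $\tilde E^n_X$ contains $\ker e$, and $e(\tilde E^n_X)=K\cap\im e=\ker\gamma^n_X$. This gives the first sequence.

By Lemma \ref{hs}(3), $\tilde E^n_X$ is the kernel of
$$\phi\otimes\Q/\Z:M_\Gamma\otimes\Q/\Z\to N^u(X)^\vee\otimes\Q/\Z .$$
The image $I$ of $\phi$ is free, so $M_\Gamma\to I$ splits. The kernel of $I\otimes\Q/\Z\to N^u(X)^\vee\otimes\Q/\Z$ is $N^u(X)^\vee/I=E^n_X$. This gives the second sequence.

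By \eqref{rational}, the group $(\ker\phi)\otimes\Q_l/\Z_l$ is generated by elements $x\otimes a$ with $x$ a numerically trivial cycle on $X$. Under the hypothesis, (c) shows that a non-zero multiple of $x$ vanishes in $H^{2n}(X,\Z_l(n))$. This multiple is divisible by every power of $l$ in $\CH^n_L(X)$, hence $x\otimes a=0$ in $M_\Gamma\otimes\Q_l/\Z_l$ for all $a$. Finally, a numerically trivial line bundle over a finite field has finite order, so the hypothesis holds for $n=1$.
\end{proof}

For $n=1$ we drop the superscript, and we put $C_X=\ker\gamma_X$.

\begin{corollary}\label{divisors}
For every variety $X$ there is an exact sequence
$$0\to\coker\alpha_X\to E_X\to C_X\to0,$$
and
$$z(\alpha_X)=\frac{\omega_X\cdot|\NS(X)_\tor|\cdot|C_X|}{\Delta_X}.$$
The group $C_X$ is isomorphic to a subgroup of $\Br(X)_\dv$. In particular, its order divides the product of the $\rho_\an(X)-\rho(X)$ largest invariant factors of $E_X$.
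\end{corollary}

\begin{proof}
Lang's theorem gives $M_\Gamma=\NS(\bar X)_\Gamma$ and
$$H^1(G,M)=H^1(G,\NS(\bar X))=(\NS(\bar X)_\Gamma)_\tor=\ker\phi .$$
Together with $\Br(k)=0$ it also gives $\NS(X)=\NS(\bar X)^\Gamma$. The theorem yields the exact sequence, and $z(\alpha_X)=z(\phi)|C_X|$. The composition $\phi\beta_X:\NS(X)\to N^{d-1}(X)^\vee$ has kernel $\NS(X)_\tor$ and a cokernel of order $\Delta_X$. The formula follows from $z(\phi)=\omega_X\,z(\phi\beta_X)$.

By (b) and (c), the spaces $H^{2d-2}(X,\Q_l(d-1))$, $H^3(X,\Q_l(1))$ and $H^2(X,\Q_l(1))$ have the same dimension, namely $\rho(X)+\delta_l(X)$, and this is at most $\rho_\an(X)$. The classes of curves span a subspace of dimension at least $\rho(X)$ in the first space. So $T_l\Br^{d-1}(X)$ has rank at most $\delta_l(X)$, and the $l$-part of $C_X$ embeds into $(\Q_l/\Z_l)^{\delta_l(X)}$. In particular $C_X$ is a quotient of $E_X$ generated by $\rho_\an(X)-\rho(X)$ elements.
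\end{proof}

\begin{corollary}
Assume that the multiplicity of $q^n$ as a reciprocal root of $P_{2n}(X,t)$ equals the rank $r$ of $N^n(X)$. Then $\coker\alpha^n_X\cong E^n_X$.
\end{corollary}

\begin{proof}
By (b) and (c), the spaces $H^{2n}(X,\Q_l(n))$ and $H^{2u}(X,\Q_l(u))$ have the same dimension, which is at most $r$. The product between them has rank $r$ on cycle classes. Hence both are spanned by cycle classes, and the product is non-degenerate. So $T\Br^u(X)=0$ and $\tilde E^n_X=E^n_X$.
\end{proof}

The hypothesis is the strong form of Tate's conjecture. For abelian varieties it follows from the recently announced proof of the Hodge conjecture for CM abelian varieties, see \cite[Thm.~3.1]{milne26}. We will not use this.

\section{The correction term of a surface}

For a variety $Z$ of any dimension we put $H(Z)=H^2(Z,\hat\Z(1))$. Let $H_\tr(Z)$ be the subgroup of classes which have degree zero on every smooth projective curve mapping to $\bar Z$. We define
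$$Q(Z)=\frac{H(Z)}{\Pic(Z)^\wedge+H_\tr(Z)}=\coker\bigl(H_\tr(Z)\to T\Br(Z)\bigr).$$
These groups are contravariant in $Z$. The quotients of $H(Z)$ by $\Pic(Z)^\wedge$ and by $H_\tr(Z)$ are torsion free. The intersection $\Pic(Z)^\wedge\cap H_\tr(Z)$ is the finite group $\Pic(Z)_\tor$. Indeed, the degrees on finitely many curves embed $\Pic(Z)/\tor$ into some $\Z^r$, and $\hat\Z$ is flat over $\Z$.

\begin{proposition}\label{surface}
Let $X$ be a surface. Then
$$C_X\cong\coker\bar d,\qquad C_X^*\cong Q(X),\qquad \coker\gamma_X\cong(\NS(X)_\tor)^*.$$
Consequently $z(\alpha_X)/z(\gamma_X)=\omega_X|\NS(X)_\tor|^2/|\det\NS(X)|$.
\end{proposition}

\begin{proof}
Put $N=\NS(X)/\tor$, and use the intersection form to write $N\subset N^\vee\subset N_\Q$. Let $\partial$ be the composition
$$N_\Q\cong(M_\Gamma)_\Q\to M_\Gamma\otimes\Q/\Z\xrightarrow{e}H^3(X,\G_m).$$
The inverse image of $\tilde E_X$ in $N_\Q$ is $N^\vee$, so $C_X=\partial(N^\vee)\cong N^\vee/\ker\partial$. We have $\partial(x\otimes a)=\pm x\cup b(\chi_a)$ for $x\in\Pic(X)$. Thus $\partial$ is, up to sign, the boundary map relating \'etale and Weil-\'etale cohomology, as described in \cite[\S2]{geisser}. It is shown there that $\bar d$ is the inclusion of $H^2_W(X,\G_m)/\tor=\ker\partial$ into $N^\vee$. This proves the first claim.

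The product defines a map $\pi:H(X)\to N^\vee\otimes\hat\Z$ with kernel $H_\tr(X)$. By Lemma \ref{hs}(3), a class $y\in H(X)$ annihilates $\partial(N^\vee)$ if and only if $x\cdot\pi(y)\in\hat\Z$ for all $x\in N^\vee$. This means that $\pi(y)\in N\otimes\hat\Z$, or $y\in\Pic(X)^\wedge+H_\tr(X)$. This proves the second claim.

The annihilator of $K+\im e\subset H^3(X,\G_m)$ is the finite group $\Pic(X)^\wedge\cap H_\tr(X)$. So the image of $\gamma_X$ is divisible and of finite index in $H^1(G,\Br(\bar X))=\Br(\bar X)_\Gamma$. By the proof of \cite[Prop.~4.1]{geisser}, the group $\Br(\bar X)/\Br(\bar X)_\dv$ is an extension of $(\NS(\bar X)_\tor)^*$ by the $\bar k$-points of a connected unipotent group. By Lang's theorem its coinvariants are $(\NS(X)_\tor)^*$. This is therefore the quotient of $\Br(\bar X)_\Gamma$ by its maximal divisible subgroup, which proves the third claim. The formula now follows from Corollary \ref{divisors}.
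\end{proof}

The group $Q$ is convenient because it can be followed through varieties of higher dimension.

\begin{lemma}\label{inject}
Let $g:Y\to Z$ be a morphism of varieties such that $g^*:H(Z)\to H(Y)$ is injective with torsion free cokernel. If $Q(Z)$ is finite, then $Q(Z)\to Q(Y)$ is injective.
\end{lemma}

\begin{proof}
Let $y\in H(Z)$ satisfy $g^*y=D+t$ with $D\in\Pic(Y)^\wedge$ and $t\in H_\tr(Y)$. Choose $m\geq1$ such that $my=D'+t'$ with $D'\in\Pic(Z)^\wedge$ and $t'\in H_\tr(Z)$. The element $mD-g^*D'=g^*t'-mt$ lies in the finite group $\Pic(Y)^\wedge\cap H_\tr(Y)$. After replacing $m$ by a multiple we have $mD=g^*D'$.

By hypothesis, $D=g^*y_1$ for some $y_1\in H(Z)$ with $my_1=D'$, and then $m(y-y_1)=t'$. Since the quotients of $H(Z)$ by $\Pic(Z)^\wedge$ and by $H_\tr(Z)$ are torsion free, we get $y_1\in\Pic(Z)^\wedge$ and $y-y_1\in H_\tr(Z)$.
\end{proof}

\section{Hypersurface sections}

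The following lemma is known; see \cite{cz} for Lefschetz theorems in flat cohomology. We include the short proof.

\begin{lemma}\label{weak}
Let $Z$ be a variety of dimension at least $3$ with a projective embedding, and let $Y$ be a smooth section by a hypersurface of sufficiently large degree. Then for all $m$, the map $H^i(Z,\mu_m)\to H^i(Y,\mu_m)$ is bijective for $i\leq1$ and injective for $i=2$. The same holds over $\bar k$, and the bound on the degree depends only on the embedded variety $\bar Z$. The map $H(Z)\to H(Y)$ is injective with torsion free cokernel.
\end{lemma}

\begin{proof}
For a sheaf $\mathcal F$ defined on both varieties, let $R(\mathcal F)$ be the cone of $R\Gamma(\bar Z,\mathcal F)\to R\Gamma(\bar Y,\mathcal F)$. By d\'evissage and the Hochschild--Serre spectral sequence, it suffices for the statements on $\mu_m$ to show that $R(\mu_l)$ lies in degrees $\geq2$. For $l\neq p$ this is the weak Lefschetz theorem.

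Let $l=p$. If the degree is large, then $\OO_Z(-Y)$, $\OO_Z(-2Y)$ and $\Omega^1_Z(-Y)$ have no cohomology in degrees $\leq2$, by Serre duality and Serre vanishing. Hence $\OO_Y(-Y)$ has none in degrees $\leq1$. So $R(\OO)$ lies in degrees $\geq2$, and by the conormal sequence $R(\Omega^1)$ lies in degrees $\geq1$. Let $\Omega^1_{\rm cl}$ be the sheaf of closed forms and $C$ the Cartier operator. The sequences
\begin{gather*}
0\to\OO\xrightarrow{x\mapsto x^p}\OO\to d\OO\to0,\qquad
0\to d\OO\to\Omega^1_{\rm cl}\xrightarrow{C}\Omega^1\to0,\\
0\to\Omega^1_{\log}\to\Omega^1_{\rm cl}\xrightarrow{1-C}\Omega^1\to0
\end{gather*}
show in turn that $R(d\OO)$, $R(\Omega^1_{\rm cl})$ and $R(\Omega^1_{\log})$ lie in degrees $\geq1$. Thus $R(\mu_p)=R(\Omega^1_{\log})[-1]$ lies in degrees $\geq2$.

In the limit we see that $H(Z)\to H(Y)$ is injective. The group $H(-)/l$ is a subgroup of $H^2(-,\mu_l)$, and $H(-)[l]$ is a quotient of $H^1(-,\mu_l)$. So $H(Z)/l\to H(Y)/l$ is injective and $H(Z)[l]\to H(Y)[l]$ is surjective. By the snake lemma, the cokernel has no $l$-torsion.
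\end{proof}

\begin{proposition}\label{cut}
Let $Z$ be a variety over $k$ of dimension at least $3$, with a surjective morphism to a surface $X$.

1) There is a surface $Y\subset Z$ over $k$, mapping onto $X$, such that $H(Z)\to H(Y)$ is injective with torsion free cokernel.

2) There are a finite extension $k'$ and a surface $Y\subset Z_{k'}$, mapping onto $X_{k'}$, such that $H(Z_{k'})\to H(Y)$ is an isomorphism.
\end{proposition}

\begin{proof}
1) Smooth hypersurface sections of every large degree exist over $k$ by \cite{poonen}, and they are geometrically connected. They map onto $X$ because all fibers of $Z\to X$ have positive dimension. Now apply Lemma \ref{weak} repeatedly.

2) We combine a Lefschetz pencil with the Chebotarev theorem, in the manner of \cite[4.5]{weil2}. Fix $l\neq p$. As in 1), we cut $Z$ down to a threefold $Z'$, which does not change $H^2(\bar Z,\Q_l(1))$. After a finite extension of $k$, choose a Lefschetz pencil of hypersurface sections of $Z'$ of large degree \cite[XVII]{sga7}. Let $U\subset\PP^1$ parametrize its smooth members. For a geometric point $\bar s$ of $U$ there is a $\pi_1(U)$-stable orthogonal decomposition
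$$H^2(Y_{\bar s},\Q_l(1))=H^2(\bar Z',\Q_l(1))\oplus V,$$
where $V$ is non-degenerate and spanned by the vanishing cycles \cite[4.3]{weil2}.

By the Picard--Lefschetz formula \cite[XV]{sga7}, a vanishing cycle $v$ has $v\cdot v=-2$, and the reflection $x\mapsto x+(x\cdot v)v$ lies in the image of $\pi_1(U)$. This holds for $p=2$ as well. Indeed, a local equation of the pencil at a singular point is $xy+z^2+bz+c=0$ with $b,c$ in the maximal ideal of the base, and inertia acts through the quadratic character of $z^2+bz+c$. The total space is regular, so $c$ is a uniformizer and the character is non-trivial.

Choose a basis $v_1,\dots,v_r$ of $V$ consisting of vanishing cycles, with reflections $s_1,\dots,s_r$. The classical argument for Coxeter elements shows that $s_1\cdots s_r$ has no non-zero fixed vector in $V$. Namely, if $x$ is fixed, then $s_1x-x=s_2\cdots s_rx-x$ lies both in $\Q_lv_1$ and in the span of $v_2,\dots,v_r$. Hence $x\cdot v_1=0$ and $s_2\cdots s_rx=x$. By induction $x$ is orthogonal to all $v_i$, so $x=0$.

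The set of $g\in\pi_1(U)$ with $\det(1-g\mid V)\neq0$ is therefore non-empty. It is open and stable under conjugation, so it contains the Frobenius of a closed point $s\in U$. Let $k'$ be the residue field of $s$ and $Y=Y_s$. Then $\rho_\an(Y)=\rho_\an(Z_{k'})$.

Now let $l$ be any prime. By Lemma \ref{weak}, the map $H^2(\bar Z,\Q_l(1))\to H^2(\bar Y,\Q_l(1))$ is injective. By (c) it is bijective on the generalized eigenspaces for the eigenvalue $1$ of the Frobenius of $k'$, and hence on the invariants. Thus the cokernel of $H^2(Z_{k'},\Z_l(1))\to H^2(Y,\Z_l(1))$ is torsion. By Lemma \ref{weak} the map is an isomorphism.
\end{proof}

\section{Severi--Brauer schemes and roots of line bundles}

By Gabber's theorem, every class in the Brauer group of a variety is the class of a Severi--Brauer scheme \cite[\S4.2]{book}.

\begin{proposition}\label{sb}
Let $Z$ be a variety and $A$ a finite subgroup of $\Br(Z)_\dv$. Let $f:P\to Z$ be the fiber product of $r$ Severi--Brauer schemes of positive relative dimension whose classes generate $A$. Then there are exact sequences
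$$0\to T\Br(Z)\to T\Br(P)\to A\to0,\qquad 0\to Q(Z)\to Q(P)\to A\to0 .$$
\end{proposition}

\begin{proof}
\'Etale locally on $Z$, the scheme $P$ is a product of projective spaces over a regular base. Hence $f_*\G_m=\G_m$, $R^1f_*\G_m=\Z^r$ and $R^2f_*\G_m=0$. The differential $\Z^r\to\Br(Z)$ in the Leray spectral sequence has image $A$, and $H^1(Z,\Z)=0$. So $\Br(P)=\Br(Z)/A$. The first sequence follows because $A$ lies in the divisible subgroup.

The same description of $Rf_*\G_m$, together with the Kummer sequence, gives exact sequences
$$0\to H^2(Z,\mu_m)\to H^2(P,\mu_m)\to(\Z/m)^r .$$
The last map takes the degrees on lines in the $r$ factors of a geometric fiber. Passing to the limit, we see that every class in $H_\tr(P)$ has the form $f^*y$ with $y\in H(Z)$. Every curve in $\bar Z$ is dominated by a curve in $\bar P$, so $y\in H_\tr(Z)$. Thus $H_\tr(P)=f^*H_\tr(Z)$, and the second sequence follows from the first.
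\end{proof}

\begin{proposition}\label{root}
Let $S$ be a variety, $L\in\Pic(S)$ and $m\geq1$. After a finite extension of $k$, there are a variety $Z$ of dimension $\dim S+3$ and a surjective morphism $f:Z\to S$ with the following properties, where $k'$ is any finite extension of $k$:

1) $f^*L$ is divisible by $m$ in $\Pic(Z)$.

2) $\Br(S_{k'})\to\Br(Z_{k'})$ is injective.

3) $T\Br(S_{k'})\to T\Br(Z_{k'})$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $s=\dim S$, $r=s+3$ and $c=s+r+1$. Let $R_i$ and $R'_i$ be the spaces of forms of degree $im$ in $x_0,\dots,x_r$ and in $y_0,\dots,y_r$, respectively. Consider
$$W=\operatorname{Proj}_S\bigoplus_{i,j\geq0}R_i\otimes R'_j\otimes L^{j},$$
where the grading is by $i+j$. Over an open set $S_0$ on which $L$ is trivial, $W$ is $S_0\times(\PP^{2r+1}/\mu_m)$, with $\mu_m$ acting by multiplication on the coordinates $y_i$. So $W$ is geometrically integral of dimension $s+2r+1$.

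Let $\Sigma\subset W$ be the locus where all $x_i$ or all $y_i$ vanish. It has dimension $s+r$, and $\mu_m$ acts freely over its complement. This complement is a $\G_m$-torsor over $S\times\PP^r\times\PP^r$, hence smooth.

Embed $W$ into a projective space by the product of $\OO_W(1)$ and a sufficiently ample line bundle on $S$. Let $Z$ be the intersection of $W$ with $c$ general hyperplanes over $\bar k$, and extend $k$ so that they are defined over $k$. Then $Z$ does not meet $\Sigma$, and by Bertini's theorem it is a variety of dimension $r$. It maps onto $S$ because the fibers of $W$ have dimension $2r+1\geq c$.

1) On $W-\Sigma$, the bundle $\OO_W(1)$ is generated by $R_1$, and also by $R'_1\otimes L$. It is therefore isomorphic both to $\OO(m,0)$ and to $\OO(0,m)\otimes L$, where $\OO(a,b)$ is pulled back from $\PP^r\times\PP^r$. Hence $f^*L\cong\OO(1,-1)^{\otimes m}$.

2) Let $\kappa$ be the function field of $S_{k'}$. The generic fiber $Z_\kappa$ has dimension $3$. Its inverse image $\tilde Z\subset\PP^{2r+1}_\kappa$ is a $\mu_m$-torsor over $Z_\kappa$ and is defined by $c$ forms. As $2r+1-c=3$, it is a complete intersection.

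Over the separable closure $\kappa^s$, the global functions on $\tilde Z$ are thus constant, and its Picard group is generated by $\OO(1)$. The latter is Grothendieck's theorem for complete intersections of dimension at least $3$, which requires no smoothness \cite[XII, Cor.~3.7]{sga2}. Line bundles on $Z_{\kappa^s}$ are $\mu_m$-linearized line bundles on $\tilde Z_{\kappa^s}$, and two linearizations of one bundle differ by a character of $\mu_m$. The natural linearization of $\OO(1)$ and all characters are defined over $\kappa$. So $\Pic(Z_\kappa)\to\Pic(Z_{\kappa^s})$ is surjective, and the exact sequence
$$\Pic(Z_\kappa)\to\Pic(Z_{\kappa^s})^{\operatorname{Gal}(\kappa^s/\kappa)}\to\Br(\kappa)\to\Br(Z_\kappa)$$
shows that the last map is injective. Since $\Br(S_{k'})\subset\Br(\kappa)$, the claim follows.

3) First let $l\neq p$. Locally on $S$, the sheaf $\Q_l$ on $\bar W$ is a direct summand of the direct image of $\Q_l$ under a finite map from a smooth scheme. Indeed, the quotient by $\mu_m$ is composed of a universal homeomorphism and a quotient by a finite group. Hence $\Q_l[\dim W]$ is perverse. By Artin's vanishing theorem, $H^i_c(-,\Q_l)$ vanishes for $i<\dim W$ on affine open subsets of $\bar W$.

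The complement of $Z$ is a union of $c$ affine open subsets. By the Mayer--Vietoris sequence, $H^i_c(\bar W-\bar Z,\Q_l)=0$ for $i\leq\dim W-c=r$. As $r\geq3$, we get $H^2(\bar W,\Q_l)\cong H^2(\bar Z,\Q_l)$. The fibers of the locally trivial fibration $W\to S$ have the $\Q_l$-cohomology of projective space. So the Leray spectral sequence gives $b_2(Z)\leq b_2(S)+1$.

Let $h$ be an ample class on $Z$. For every prime $l$, the map
\begin{equation}\label{split}
H^2(\bar S,\Q_l(1))\oplus\Q_lh\to H^2(\bar Z,\Q_l(1))
\end{equation}
is injective. This is because a surjective morphism of varieties induces an injection in $l$-adic and in rational crystalline cohomology, and $h$ has non-zero degree on a curve in a fiber. For $l\neq p$ the map is thus bijective, and $\rho_\an(Z_{k'})=\rho_\an(S_{k'})+1$. By (c) it follows, now for every $l$, that \eqref{split} is bijective on the generalized eigenspaces for the eigenvalue $1$ of the Frobenius of $k'$, and hence on the invariants.

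Therefore $T_l\Br(S_{k'})\to T_l\Br(Z_{k'})$ has torsion cokernel. By 2) this map is injective, and its cokernel embeds into the torsion free group $T_l(\Br(Z_{k'})/\Br(S_{k'}))$. So it is an isomorphism.
\end{proof}

\section{Surfaces with prescribed correction term}

\begin{theorem}\label{realize}
Let $X$ be a surface over $k$ and $A$ a finite abelian group. There is an admissible cover $Y$ of $X$ with $C_Y\cong A$ if and only if $A$ embeds into $\Br(X_{k'})_\dv$ for some finite extension $k'$ of $k$.
\end{theorem}

\begin{proof}
The condition is necessary by Corollary \ref{divisors}.

For the converse, we are free to replace $k$ by finite extensions. So let $A$ embed into $\Br(X)_\dv$. The finite group $\ker\alpha_X$ dies over a finite extension, and the quotient of $\Br(X)_\dv$ by a finite subgroup is isomorphic to $\Br(X)_\dv$. We may therefore assume that $A$ lies in a divisible subgroup $B$ of $\Br(X)$ which maps injectively to $\Br(\bar X)$. We may also assume that $G$ acts trivially on $\NS(\bar X)$. Both conditions persist under further extensions.

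We first kill the correction term. Let $L_1,\dots,L_\rho\in\Pic(X)$ give a basis of $\NS(X)/\tor$, and put $m=|\det\NS(X)|$. Apply Proposition \ref{root} to the pull-backs of $L_1,\dots,L_\rho$ in turn. We obtain a surjective morphism $f:Z\to X$ with $\dim Z\geq5$ and $f^*L_i=mL'_i$ for some $L'_i\in\Pic(Z)$. Over every finite extension $k'$, the map $f^*$ is injective on Brauer groups and bijective on their Tate modules. In particular
$$H(Z_{k'})=\Pic(Z_{k'})^\wedge+f^*H(X_{k'}).$$
Let $y\in H(X_{k'})$. As $m$ kills the discriminant group of $\NS(X_{k'})/\tor$, we can write $my=\sum c_iL_i+t$ with $c_i\in\hat\Z$ and $t\in H_\tr(X_{k'})$. Then
$$m\Bigl(f^*y-\sum c_iL'_i\Bigr)=f^*t,$$
and hence $f^*y-\sum c_iL'_i\in H_\tr(Z_{k'})$. This shows that $Q(Z_{k'})=0$ for all $k'$.

Next we introduce the group $A$. Let $P\to Z$ be as in Proposition \ref{sb} for the subgroup $f^*A$ of $\Br(Z)_\dv$, with $P=Z$ if $A=0$. Since $B$ injects into $\Br(Z_{k'})$, the proposition gives $Q(P_{k'})\cong A$ for all $k'$.

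Finally, Proposition \ref{cut}(2) gives an extension $k'$ and a surface $Y\subset P_{k'}$ which maps onto $X_{k'}$ and satisfies $H(P_{k'})\cong H(Y)$. The map $Q(P_{k'})\to Q(Y)$ is then surjective, and it is injective by Lemma \ref{inject}. By Proposition \ref{surface} we get $C_Y\cong A^*\cong A$.

It remains to see that $Y$ is admissible. The map $T\Br(X_{k'})\to T\Br(P_{k'})$ has finite cokernel, and $T\Br(P_{k'})\to T\Br(Y)$ is surjective. The composition is injective, because the kernel of $\Br(X_{k'})\to\Br(Y)$ is killed by the degree of the extension of function fields. Hence $\delta_l(Y)=\delta_l(X_{k'})$ for all $l$.
\end{proof}

The case $A=0$ gives \eqref{clean}. We do not know whether the extension of the ground field can be avoided in the theorem. It is not needed to make the correction term large. Recall that Tate's conjecture for a surface is equivalent to the finiteness of its Brauer group, and also to the finiteness of the $l$-primary part for any one prime $l$ (\cite{tate,milne}; see also \cite[Prop.~4.1]{morrow}).

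\begin{proposition}\label{large}
Let $X$ be a surface over $k$ with infinite Brauer group, and let $A$ be a finite abelian group. Then there is a surface $Y$ over $k$, mapping onto $X$, such that $A$ embeds into $C_Y$.
\end{proposition}

\begin{proof}
We may assume that $A\neq0$. Choose $r\geq2$ such that $A$ is generated by $r$ elements. We have $\delta_l(X)\geq1$ for all $l$. Moreover, for any surface the $l$-part of $H_\tr$ has rank $\delta_l$, because $Q$ is finite by Proposition \ref{surface}.

The projections give a map $H_\tr(X)^r\to H_\tr(X^r)$. It is injective up to torsion on each $l$-part, as one sees by restricting to the factors over $\bar k$. By Proposition \ref{cut}(1) there is a surface $X'\subset X^r$ over $k$, mapping onto the first factor, such that $H(X^r)\to H(X')$ is injective. Hence $\delta_l(X')\geq r$ for all $l$, and $A$ embeds into $\Br(X')_\dv$.

Let $P\to X'$ be as in Proposition \ref{sb}. Then $Q(P)$ is finite and has $A$ as a quotient. By Proposition \ref{cut}(1) and Lemma \ref{inject}, there is a surface $Y\subset P$ over $k$, mapping onto $X'$, such that $Q(P)$ injects into $Q(Y)=C_Y^*$. So $A$ is a subquotient of $C_Y^*$, and is therefore isomorphic to a subgroup of $C_Y$.
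\end{proof}

\begin{corollary}\label{equiv}
For a finite field $k$ the following are equivalent:

a) $\Br(Y)$ is finite for all surfaces $Y$ over $k$.

b) $z(\alpha_Y)=\omega_Y|\NS(Y)_\tor|/|\det\NS(Y)|$ for all surfaces $Y$ over $k$.

c) For some prime $l$, the $l$-parts of the groups $C_Y$ have bounded order as $Y$ runs through the surfaces over $k$.

If they fail, then every finite abelian group is isomorphic to $C_Y$ for a surface $Y$ with infinite Brauer group over a finite extension of $k$.
\end{corollary}

\begin{proof}
By Corollary \ref{divisors}, b) says that $C_Y=0$ for all $Y$, and this follows from a). It clearly implies c), and c) implies a) by Proposition \ref{large}.

Suppose that a) fails, and let $A$ be a finite abelian group. By Proposition \ref{large} and Corollary \ref{divisors}, there is a surface $X$ over $k$ such that $\Br(X)_\dv$ is non-zero and contains $A$. Theorem \ref{realize} gives an admissible cover $Y$ of $X$ with $C_Y\cong A$, and $\Br(Y)_\dv\neq0$.
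\end{proof}

\end{document}
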